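\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Poncelet Triangles and the Euler Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\stopproof{$\spadesuit$\medskip}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\X{\mathbf{X}}
\def\ord{\operatorname{ord}}

\begin{document}
\maketitle

\section{Introduction}

Take an ellipse $\E$ and a second ellipse $\K$ strictly inside it.
Suppose that some triangle is inscribed in $\E$ and circumscribed about
$\K$. By Poncelet's theorem, every point of $\E$ is then a vertex of such
a triangle. We call $(\E,\K)$ a {\it Poncelet pair}, and we call these
triangles its {\it family}. Now choose a triangle center, such as the
centroid, the incenter, or the Fermat point. As the triangle runs through
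the family, the center traces a curve, its {\it locus}. When is this curve
a conic?

Several positive results are known. Romaskevich [{\bf R}] proved that the
incenter traces an ellipse when $\E$ and $\K$ are confocal, that is, when
the triangles are billiard orbits. For confocal pairs the same holds for
the circumcenter and the excenters; see Fierobe [{\bf Fi}] and Garcia
[{\bf G}]. Schwartz and Tabachnikov [{\bf ST}] treated the centroid for
arbitrary pairs. Helman, Laurain, Garcia and Reznik [{\bf H1}] then showed
that, for an arbitrary pair, the locus of
\begin{equation}\label{euler}
X=(1-t)\,G+t\,H
\end{equation}
is a possibly degenerate ellipse. Here $G$ is the centroid, $H$ is the
orthocenter, and $t$ is a real constant. These are the centers that keep a
fixed position on the Euler line. The circumcenter is the case $t=-1/2$.

On the basis of experiments, the same four authors conjectured two
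converses; see [{\bf H1}] and [{\bf H2}]. In our words, the first says that
for a pair in general position the points (\ref{euler}) are the only
triangle centers with elliptic loci. The second says that the incenter
traces an ellipse only for confocal pairs. To our knowledge both have
remained open. We prove them here.

Throughout, a {\it conic} is the zero set of a nonzero real quadratic form
in homogeneous coordinates, so degenerate conics are allowed. A triangle
center is {\it analytic} if it has barycentric coordinates that are real
analytic in the side lengths. This covers every center given by a rational
expression in the sides, the area, the angles, and trigonometric functions
of multiples of the angles. We make no claim about non-analytic centers.

\begin{theorem}[Euler Line]\label{main}
For an analytic triangle center $X$, the following are equivalent.
\begin{enumerate}
\item The locus of $X$ lies on a conic for every Poncelet pair.
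\item The locus of $X$ lies on a conic for every pair in some nonempty open
set of Poncelet pairs.
\item $X$ is given by (\ref{euler}) for a real constant $t$.
\end{enumerate}
\end{theorem}

A limit of conics is a conic, so the pairs for which a given locus lies on
a conic form a closed set. Hence every analytic center not of the form
(\ref{euler}) has a non-conic locus for an open dense set of pairs. For
the incenter we find all the exceptional pairs.

\begin{theorem}[Incenter]\label{in}
The incenters along an arc of a Poncelet family lie on a conic if and only
if $\E$ and $\K$ are confocal or $\K$ is a circle.
\end{theorem}

When $\K$ is a circle, the incenter does not move. So the confocal pairs
are the only ones for which it traces an actual ellipse. The same method
handles the excenters.

\begin{theorem}[Excenters]\label{ex}
The excenters of a Poncelet family lie on a conic if and only if $\E$ and
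$\K$ are confocal or are both circles.
\end{theorem}

What is new is the implication $2\Rightarrow3$ of Theorem \ref{main} and
the ``only if'' parts of the other two theorems.

Theorem \ref{main} concerns an arbitrary function of two variables, so it
cannot be checked one center at a time. Our approach is to express the
conic property as an analytic identity, and to continue this identity past
the ellipses until $\E$ has become a pair of lines. There the identity can
be solved. Its only possible solutions are the points (\ref{euler}) and
the incenter. Thus the first conjecture reduces to the second.

Two of our tools are borrowed. Blaschke products were applied to these
loci in [{\bf H1}]. Complexifying the family and watching its isotropic
sides is the method of [{\bf R}] and [{\bf Fi}].

In \S\ref{setup} we define triangle centers and describe a Poncelet family
in two ways. In \S\ref{reduction} we deduce Theorem \ref{main} from
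Theorem \ref{in}. In \S\ref{incenter} we prove Theorems \ref{in} and
\ref{ex}.

\section{Centers and Families}\label{setup}

\subsection{Triangle Centers}

A triangle $ABC$ has opposite side lengths $a,b,c$ and angles
$\alpha,\beta,\gamma$. Following Kimberling [{\bf K}], we describe a
center by a function $h(a,b,c)$ on the open cone cut out by the triangle
inequalities. We require $h$ to be real analytic, homogeneous, and
symmetric in its last two arguments. Put
$$
h_A=h(a,b,c),\quad h_B=h(b,c,a),\quad h_C=h(c,a,b),\quad S=h_A+h_B+h_C,
$$
and assume that $S$ is not identically zero. The center has homogeneous
coordinates
$$
\X=h_A\,(A,1)+h_B\,(B,1)+h_C\,(C,1)\in\R^3 .
$$
Where $S\neq0$, it is the point $X=w_AA+w_BB+w_CC$, with $w_A=h_A/S$ and
so on. Formulas with denominators fit this definition, because we can
multiply all three coordinates by a common symmetric factor.

We say that $X$ {\it lies on a conic} along a set of triangles if
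$Q(\X)=0$ on this set for some nonzero real quadratic form $Q$.

\subsection{The Algebraic Description}\label{alg}

Identify the plane with $\C$. After a similarity, $\E$ is the image of the
unit circle under the real linear map
\begin{equation}\label{stretch}
Z=z+k\bar z,\qquad 0\le k<1 .
\end{equation}
The foci of $\E$ are $\pm2\sqrt k$. The preimage of $\K$ is an ellipse in
the open unit disk. Call its foci $u$ and $v$, and set
$$
\phi(z)=\frac{(z-u)(z-v)}{(1-\bar uz)(1-\bar vz)} .
$$
We use the following theorem of Daepp, Gorkin and Mortini [{\bf DGM}] and
Frantz [{\bf Fr}]. {\it If the unit circle and an ellipse with foci $u,v$
form a Poncelet pair, then the triangles of the family are the solution
sets $\{z_1,z_2,z_3\}$ of}
\begin{equation}\label{cubic}
z\,\phi(z)=\lambda,\qquad |\lambda|=1 .
\end{equation}
Clearing denominators gives a monic cubic, from which we read off
\begin{equation}\label{vieta}
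z_1+z_2+z_3=u+v+\bar u\bar v\lambda,\qquad
z_1z_2z_3=\lambda,\qquad z_1z_2=\phi(z_3).
\end{equation}

For the reader's convenience we recall why $3\Rightarrow1$ holds in
Theorem \ref{main}. This is the result of [{\bf H1}]. By (\ref{stretch})
and (\ref{vieta}), $G$ is a real affine function of $\lambda$. So is the
circumcenter $O$. Indeed, $O=0$ when $k=0$. When $k>0$, the circumcircle
meets $\E$ at the roots of a polynomial of the form
$$
kz^4-(\bar O+kO)z^3+\dots+k .
$$
Its fourth root is $1/\lambda=\bar\lambda$, and so
$\bar O+kO=k(z_1+z_2+z_3+\bar\lambda)$. Since $H=3G-2O$, the locus of
(\ref{euler}) is an affine image of the unit circle.

We will also need to locate the foci of $\K$ itself.

\begin{lemma}\label{foci}
Let $r$ and $r'$ be the roots of $\phi(z)=k$, listed with multiplicity.
Then the foci of $\K$ are
$$
u+v-(1-k\bar u\bar v)\,r\qquad\text{and}\qquad u+v-(1-k\bar u\bar v)\,r' .
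$$
In particular, $\K$ is a circle if and only if $r=r'$.
\end{lemma}

\startproof
Let $f,f'$ be the foci of $\K$ and let $\delta$ be its minor semiaxis.
Write a line as $Z+\omega\bar Z=s$ with $|\omega|=1$. It touches $\K$ when
the signed distances from the foci have product $\delta^2$. So the two
tangents with a given $\omega$ correspond to the roots $s$ of
\begin{equation}\label{tangent}
(s-f-\omega\bar f)(s-f'-\omega\overline{f'})-4\delta^2\omega .
\end{equation}
In the $z$-plane the same line has the equation
$$
(1+k\omega)(z+\mu\bar z)=s,\qquad \mu=\frac{k+\omega}{1+k\omega},
$$
while the chord joining $z_1$ and $z_2$ is $z+z_1z_2\bar z=z_1+z_2$. The
equation $\phi(z_3)=\mu$ has two distinct solutions on the unit circle. By
(\ref{vieta}), the sides opposite to them are tangents with
$$
s=(1+k\omega)\bigl(u+v-(1-\mu\bar u\bar v)z_3\bigr).
$$
These two numbers are distinct, so they are the roots of (\ref{tangent}).
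Comparing the sum and the product of the roots, we get two identities
between rational functions of $\omega$, regular at $0$. They hold on the
unit circle, and therefore at $\omega=0$. There $\mu=k$, and the roots of
(\ref{tangent}) are $f$ and $f'$.
\stopproof

\subsection{The Dynamical Description}\label{dyn}

It is classical that a Poncelet family is an orbit of a flow. We need a
formula for this flow that survives when the conics degenerate.

Let $\M$ be the set of tuples $(V_1,V_2,V_3,\Gamma,\Lambda)$ of the
following kind.
\begin{itemize}
\item $V_1,V_2,V_3\in\R^3$ are positive multiples of $(A,1),(B,1),(C,1)$
for some counterclockwise triangle $ABC$. We denote the dual basis by
$\xi_1,\xi_2,\xi_3$.
\item $\Gamma$ is a symmetric bilinear form on $\R^3$ with
$\Gamma(V_i,V_i)=0$ for all $i$.
\item $\Lambda$ is a symmetric bilinear form on $(\R^3)^*$ with
$\Lambda(\xi_i,\xi_i)=0$ for all $i$.
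\end{itemize}
Thus $\Gamma$ describes a conic through the vertices, and $\Lambda$
describes the tangent lines of a conic touching the sidelines. Neither
form has to be nondegenerate. With indices mod $3$, put
$$
g_i=\Gamma(V_{i+1},V_{i+2}),\qquad l_i=\Lambda(\xi_{i+1},\xi_{i+2}).
$$
These six numbers are arbitrary, and together with the $V_i$ they
determine the two forms. Hence $\M$ is a connected real analytic manifold.

Define an analytic vector field $\partial$ by keeping $\Gamma$ and
$\Lambda$ fixed and setting
\begin{equation}\label{flow}
\dot V_i=l_i\,(g_{i+1}V_{i+1}-g_{i+2}V_{i+2}).
\end{equation}

\begin{lemma}
The vector field $\partial$ is tangent to $\M$.
\end{lemma}

\startproof
We have $\Gamma(V_1,\dot V_1)=l_1(g_2g_3-g_3g_2)=0$. From
$\dot\xi_1(V_j)=-\xi_1(\dot V_j)$ we get
$\dot\xi_1=g_1(l_2\xi_2-l_3\xi_3)$, and so
$\Lambda(\xi_1,\dot\xi_1)=g_1(l_2l_3-l_3l_2)=0$. The other indices follow
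by cyclic symmetry.
\stopproof

If $\Gamma$ and $\Lambda$ describe a Poncelet pair, the flow moves the
triangle within its family. The triangle really moves, because the $g_i$
and $l_i$ of nondegenerate forms are all nonzero.

\section{Reduction to the Incenter}\label{reduction}

The implication $1\Rightarrow2$ of Theorem \ref{main} is trivial, and we
have seen $3\Rightarrow1$. In this section we assume that $X$ satisfies
Statement 2. We derive Statement 3, taking Theorem \ref{in} for granted.

\subsection{Leaving the Ellipses}

\begin{lemma}\label{all}
$X$ lies on a conic along every flow line in $\M$.
\end{lemma}

\startproof
Let $m_0,\dots,m_5$ be the six quadratic monomials in the coordinates of
$\X$. They are analytic functions on $\M$, and so is
$$
W=\det\bigl(\partial^{\,j}m_i\bigr)_{0\le i,j\le5}.
$$
On each flow line, $W$ is the Wronskian of the $m_i$. Analytic functions
on an interval are linearly dependent exactly when their Wronskian
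vanishes identically. So $X$ lies on a conic along a flow line exactly
when $W$ vanishes on that line.

The points of $\M$ at which $\Gamma$ describes an ellipse and $\Lambda$
describes an ellipse strictly inside it form an open set. Such a point
determines a Poncelet pair, continuously, and every pair arises. By
Statement 2, $W$ vanishes on a nonempty open subset of $\M$. Since $\M$ is
connected, $W$ vanishes everywhere.
\stopproof

We apply this to flow lines on which the outer conic is the union of the
lines $AB$ and $AC$. Put $A$ at the origin. Fix unit vectors $e_1,e_2$,
the second obtained by turning the first counterclockwise through
$\alpha\in(0,\pi)$. Let $T(b,c)$ be the triangle with $B=ce_1$ and
$C=be_2$.

\begin{lemma}\label{corner}
For all $b_0,c_0>0$, the center $X$ lies on a conic along the set
$$
\{T(b,c_0):0<b\le b_0\}\ \cup\ \{T(b_0,c):0<c\le c_0\}.
$$
\end{lemma}

\startproof
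Put $p=1/c$, $q=1/b$, $p_0=1/c_0$ and $q_0=1/b_0$. Represent $T(b,c)$ by
$$
V_1=(0,1),\qquad V_2=(e_1,p),\qquad V_3=(e_2,q).
$$
Let $\eta_0,\eta_1,\eta_2$ be the basis dual to $(0,1),(e_1,0),(e_2,0)$.
Then
$$
\xi_1=\eta_0-p\eta_1-q\eta_2,\qquad \xi_2=\eta_1,\qquad \xi_3=\eta_2 .
$$
Let $\Gamma$ have the quadratic form $2\eta_1\eta_2$. Given $\epsilon>0$,
let $\Lambda$ have the quadratic form
$$
s_0\eta_0-s_1\eta_1-s_2\eta_2\ \longmapsto\
(s_1-p_0s_0)(s_2-q_0s_0)-\epsilon s_0^2 .
$$
These data give a point of $\M$ exactly when
\begin{equation}\label{hyp}
(p-p_0)(q-q_0)=\epsilon .
\end{equation}
We compute
$$
g_1=1,\qquad g_2=g_3=0,\qquad l_2=-\tfrac12(p-p_0),\qquad
l_3=-\tfrac12(q-q_0).
$$
So (\ref{flow}) becomes
$$
\dot V_1=0,\qquad \dot p=\tfrac12(p-p_0),\qquad \dot q=-\tfrac12(q-q_0).
$$
Hence the whole branch $p>p_0$, $q>q_0$ of the hyperbola (\ref{hyp}) is a
flow line. By Lemma \ref{all} there is a quadratic form $Q_\epsilon$ of
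norm $1$ with $Q_\epsilon(\X)=0$ along this branch. Let $\epsilon\to0$
along a sequence for which $Q_\epsilon$ converges. The limit is nonzero.
It vanishes on $\X$ along the rays $\{p=p_0,\ q\ge q_0\}$ and
$\{q=q_0,\ p\ge p_0\}$, since each of their points is a limit of points of
the branches.
\stopproof

For the triangle $T(b,c)$ we have, wherever $S\ne0$,
$$
X=x\,e_1+y\,e_2,\qquad x=c\,w_B,\qquad y=b\,w_C .
$$
We regard $x$ and $y$ as functions of $(b,c,\alpha)$. They are homogeneous
of degree $1$ in $(b,c)$. Writing subscripts $b,c$ for partial
derivatives, we get
\begin{equation}\label{hom}
X=bX_b+cX_c .
\end{equation}
Let $J=x_by_c-x_cy_b$. There are two cases, according to whether $J$
vanishes identically.

\subsection{The Nondegenerate Case}

\begin{lemma}\label{linear}
Suppose that $S\neq0$ and $J\ne0$ at $(b_0,c_0,\alpha)$. Then, for this
$\alpha$, the map $(b,c)\mapsto X$ is linear near $(b_0,c_0)$.
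\end{lemma}

\startproof
Let $X_0=X(b_0,c_0)$. The conic of Lemma \ref{corner} contains two arcs
that leave $X_0$ in independent directions. Its equation therefore has
zero gradient at $X_0$, and the conic is a pair of lines through $X_0$.
Each arc, near $X_0$, lies on one of these lines. By analyticity,
$X(b,c_0)$ lies on a line for all $b$ near $b_0$, and $X(b_0,c)$ lies on a
line for all $c$ near $c_0$.

By (\ref{hom}) and $J\neq0$, the vector $X_0$ is parallel to neither $X_b$
nor $X_c$. So neither line passes through the origin, and there are linear
functionals $L$ and $L'$ with
$$
L\bigl(X(b_0,c)\bigr)=b_0,\qquad L'\bigl(X(b,c_0)\bigr)=c_0 .
$$
By homogeneity, $L(X(b,c))=b$ and $L'(X(b,c))=c$ for all $(b,c)$ near
$(b_0,c_0)$. Thus the linear map $(L,L')$ is invertible, and $X$ agrees
locally with its inverse.
\stopproof

\begin{lemma}\label{case1}
If $J$ is not identically zero, then $X$ is given by (\ref{euler}).
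\end{lemma}

\startproof
By Lemma \ref{linear}, $x_{bb}=0$ on a nonempty open set of triples
$(b,c,\alpha)$. The function $S^3x_{bb}$ is analytic on the connected set
of all triples, so $x_{bb}=0$ wherever $S\ne0$. In other words, for fixed
$\alpha$ the weight $w_B$ is locally an affine function of
$$
\frac bc=\frac{\sin(\alpha+\gamma)}{\sin\gamma}
=\sin\alpha\,(\cot\alpha+\cot\gamma).
$$
Regard $w_B$ as a function of $\cot\alpha$ and $\cot\gamma$. We have just
seen that it is locally affine in the second variable. It is symmetric in
the two variables, because $h_B$ and $S$ are unchanged when $a$ and $c$
are exchanged. So it is locally affine in each variable, and on some open
box it is a combination of $1$, $\cot\alpha$, $\cot\gamma$ and
$\cot\alpha\cot\gamma$. This formula holds everywhere by analytic
continuation. Using the symmetry once more, we find constants $t,d,d'$
with
$$
w_B=t\cot\alpha\cot\gamma+d\,(\cot\alpha+\cot\gamma)+d' .
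$$
The formulas for $w_A$ and $w_C$ are the cyclic permutations of this one.
In any triangle, the three pairwise products of the cotangents add up to
$1$. So the sum of the three formulas reads
$$
1=t+2d\,(\cot\alpha+\cot\beta+\cot\gamma)+3d' .
$$
It follows that $d=0$ and $d'=(1-t)/3$. The weight of $B$ is
$\cot\alpha\cot\gamma$ for the orthocenter and $1/3$ for the centroid.
This gives (\ref{euler}).
\stopproof

\subsection{The Degenerate Case}

\begin{lemma}\label{case2}
If $J$ is identically zero, then $h_A/a=h_B/b=h_C/c$. That is, $X$ is the
incenter.
\end{lemma}

\startproof
By (\ref{hom}) we have $x_by-xy_b=cJ=0$ and $x_cy-xy_c=-bJ=0$. So, on a
small box where $S$ and $y$ are nonzero, $x/y$ depends on $\alpha$ alone.
Write $N(b,c,\alpha)=c\,h_B$. The symmetry of $h$ gives
$N(c,b,\alpha)=b\,h_C$, and so $x/y=N(b,c,\alpha)/N(c,b,\alpha)$. Hence
$$
N(b,c,\alpha)\,N(c',b',\alpha)=N(b',c',\alpha)\,N(c,b,\alpha)
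$$
on an open set of $(b,c,b',c',\alpha)$, and therefore everywhere. Take
$(b',c')=(c,b)$. We get $(c\,h_B)^2=(b\,h_C)^2$. By analyticity there is a
fixed sign $\sigma$ such that $h_B/b=\sigma\,h_C/c$ for all triangles.
Permuting cyclically three times, we get $h_B=\sigma^3h_B$. Since $h$ is
not identically zero, $\sigma=1$.
\stopproof

Now we can finish the proof of Theorem \ref{main}. Suppose that $J$ is
identically zero. Choose a triangle with $h_A\neq0$. Its circumcircle and
a non-circular inscribed ellipse form a Poncelet pair that is not
confocal. By Lemmas \ref{all} and \ref{case2}, the incenters along an arc
of this family lie on a conic. This contradicts Theorem \ref{in}. So $J$
is not identically zero, and Lemma \ref{case1} gives Statement 3.

\section{The Incenter}\label{incenter}

\subsection{The Main Lemma}

The ``if'' part of Theorem \ref{in} is obvious when $\K$ is a circle. For
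confocal pairs it is the theorem of [{\bf R}] quoted in the introduction.
The ``only if'' part is contained in the next result.

\begin{lemma}\label{key}
Suppose that along an arc of a Poncelet family the incenter, or a
continuously chosen excenter, lies on a conic. Then either $\K$ is a
circle or $\K$ is confocal with $\E$.
\end{lemma}

We use the notation of \S\ref{alg}, and we work with germs of meromorphic
functions of $\lambda$ at an interior point of the arc. Let
$F=\C(z_1,z_2,z_3)$. This is the splitting field over $\C(\lambda)$ of the
cubic (\ref{cubic}). The cubic is irreducible, since $z\phi(z)$ is a
rational function of degree $3$. So $F$ has an automorphism that permutes
the $z_i$ cyclically.

The vertices are $Z_i=z_i+k/z_i$, with conjugates $\bar Z_i=1/z_i+kz_i$.
Hence their coordinates lie in $F$. So does the squared length $D_i$ of
the side opposite $Z_i$. Explicitly,
\begin{equation}\label{length}
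D_3=-\Bigl(\frac{z_1-z_2}{z_1z_2}\Bigr)^2(z_1z_2-k)(1-kz_1z_2),
\end{equation}
and similarly for $D_1$ and $D_2$. Lemma \ref{key} follows at once from
Lemmas \ref{square} and \ref{parity} below.

\subsection{Square Roots}

\begin{lemma}\label{square}
Under the hypothesis of Lemma \ref{key}, the products $D_1D_2$, $D_2D_3$
and $D_3D_1$ are squares in $F$.
\end{lemma}

\startproof
Suppose not. The cyclic automorphism permutes the three products, so none
of them is a square. Let $P_i=(Z_i,1)\in\R^3$. Our point has homogeneous
coordinates $\sum\ell_iP_i$, where the $\ell_i$ are the side lengths, one
of them taken with a minus sign in the case of an excenter. Since
$\ell_i^2=D_i$, the four elements
$$
1,\qquad \ell_1\ell_2,\qquad \ell_2\ell_3,\qquad \ell_3\ell_1
$$
form a basis of a biquadratic extension of $F$. Let $Q$ be the symmetric
bilinear form of the conic. Our hypothesis says that
$$
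\sum_iD_i\,Q(P_i,P_i)+2\sum_{i<j}\ell_i\ell_j\,Q(P_i,P_j)=0 .
$$
All the $Q(P_i,P_j)$ lie in $F$. Therefore $Q(P_i,P_j)=0$ for $i\ne j$. By
analytic continuation around the unit circle, $Q$ is diagonal in the basis
$P_1,P_2,P_3$ for every triangle of the family.

If $Q$ is degenerate, then every triangle has a vertex in the kernel of
$Q$. This kernel is a point or a line of the projective plane, so it meets
$\E$ in at most two points. But each point of $\E$ is a vertex of only one
triangle, and we have a contradiction.

If $Q$ is nondegenerate, then $Q(P_i,P_i)$ is never zero. Every point of
the connected curve $\E$ is a vertex, so these numbers all have the same
sign. Then $Q$ is definite and the conic has no real points. This is again
a contradiction.
\stopproof

\subsection{Isotropic Sides}

\begin{lemma}\label{parity}
If all the products $D_iD_j$ are squares in $F$, then either $\K$ is a
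circle or $\K$ is confocal with $\E$.
\end{lemma}

\startproof
Let $|\lambda_0|<1$. All roots of $z\phi(z)=\lambda_0$ lie in the open
unit disk. Let $e\in\{1,2,3\}$ be the largest of their multiplicities, and
put $\lambda=\lambda_0+\tau^e$. The three roots of (\ref{cubic}) become
power series $z_i(\tau)$, and $F$ embeds in the field $\C((\tau))$. If
$z_i(0)$ has multiplicity $e$, then
\begin{equation}\label{one}
\ord\bigl(z_i(\tau)-z_i(0)\bigr)=1,
\end{equation}
where $\ord$ is the order of vanishing in $\tau$. Our hypothesis is
symmetric in the indices, so we may label the roots as we like.

Squares have even order, and the last factor of (\ref{length}) does not
vanish at $\tau=0$. Therefore the three numbers
\begin{equation}\label{three}
\ord(z_1z_2-k),\qquad \ord(z_2z_3-k),\qquad \ord(z_3z_1-k)
\end{equation}
have the same parity. From now on we assume that $\K$ is not a circle.

Suppose first that $k=0$. Then $u\ne v$, and we may assume $u\neq0$. Take
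$\lambda_0=0$, so that $(z_1(0),z_2(0),z_3(0))=(0,u,v)$. Whether or not
$v=0$, the root $0$ has multiplicity $e$. So $\ord z_1=1$ and
$\ord z_2=0$. The last two numbers in (\ref{three}) then differ by $1$,
which is impossible.

Hence $k>0$. By Lemma \ref{foci}, the equation $\phi(z)=k$ has two simple
roots, and they lie in the open unit disk. Let $r$ be either one. Take
$\lambda_0=kr$, and label the roots so that $z_3(0)=r$.

We claim that $z_1(0)=z_2(0)$. If not, then $r$ has multiplicity $e$. By
(\ref{vieta}) and (\ref{one}),
$$
\ord(z_1z_2-k)=\ord\bigl(\phi(z_3)-k\bigr)=1 .
$$
So all the numbers (\ref{three}) are odd, and in particular positive. This
gives $z_1(0)\,r=k=z_2(0)\,r$. Since $k\neq0$, we get $z_1(0)=z_2(0)$
after all. This proves the claim.

Now $z_1(0)z_2(0)=\phi(r)=k$, so $z_1(0)+z_2(0)=\pm2\sqrt k$. By
(\ref{vieta}), this says that
$$
u+v-(1-k\bar u\bar v)\,r=\pm2\sqrt k .
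$$
By Lemma \ref{foci}, the left side runs through the two distinct foci of
$\K$ as $r$ runs through the two roots. The right side is a focus of $\E$.
So the ellipses are confocal.
\stopproof

This proves Lemma \ref{key}, and with it Theorems \ref{in} and \ref{main}.

\subsection{Proof of Theorem \ref{ex}}

For a confocal pair, the triangles are billiard orbits in $\E$, so their
external bisectors are tangent to $\E$. Each excenter is then the pole of
a side with respect to $\E$. These poles lie on a conic, the polar
reciprocal of $\K$.

By Lemma \ref{key}, it remains to treat the case where $\K$ is a circle.
We now normalize $\K$ to be the unit circle. The polar reciprocal $\E^*$
of $\E$ with respect to $\K$ is an ellipse inside $\K$. The points where
our triangles touch $\K$ form the family of the Poncelet pair
$(\K,\E^*)$. So they are the solutions $z_1,z_2,z_3$ of (\ref{cubic}),
where $u$ and $v$ now denote the foci of $\E^*$. It is classical that $\E$
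is a circle exactly when $\E^*$ has a focus at the center of $\K$, that
is, when $uv=0$.

The vertices of the triangle are $Z_{ij}=2z_iz_j/(z_i+z_j)$, and the
external bisector at $Z_{ij}$ is the line
$Z/Z_{ij}+\bar Z/\bar Z_{ij}=2$. The bisectors at $Z_{12}$ and $Z_{13}$
meet at the excenter
$$
Y=\frac{4z_1z_2z_3}{(z_1+z_2)(z_1+z_3)},\qquad
\bar Y=\frac{4z_1}{(z_1+z_2)(z_1+z_3)} .
$$
Put $z=z_1$. By (\ref{vieta}),
$$
[\,Y:\bar Y:4\,]=[\,\phi(z):1:\psi(z)\,],\qquad
\psi(z)=u+v+\bar u\bar v\,z\,\phi(z)+\frac{\phi(z)}z .
$$
If $uv=0$, say $v=0$, this simplifies to $Y=4(z-u)/(1-|u|^2)$, and $Y$
traces a circle.

Suppose that $uv\neq0$. A conic containing the excenters gives an identity
of rational functions
$$
q_0\,\psi^2+q_1(\phi)\,\psi+q_2(\phi)=0,
$$
where $q_j$ is a polynomial of degree at most $j$ and not all the $q_j$
vanish. At $z=0$ and $z=\infty$, the function $\psi$ has simple poles,
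while $\phi$ takes the distinct finite values $uv$ and
$1/(\bar u\bar v)$. The double poles force $q_0=0$. The simple poles then
force $q_1$ to vanish at two points, so $q_1=0$. Finally $q_2=0$, because
$\phi$ is not constant. This contradiction completes the proof.

\section{References}

\noindent
[{\bf DGM}] U. Daepp, P. Gorkin, R. Mortini,
{\it Ellipses and finite Blaschke products},
Amer. Math. Monthly {\bf 109} (2002).

\medskip\noindent
[{\bf Fi}] C. Fierobe,
{\it On the circumcenters of triangular orbits in elliptic billiard},
J. Dyn. Control Syst. {\bf 27} (2021).

\medskip\noindent
[{\bf Fr}] M. Frantz,
{\it How conics govern M\"obius transformations},
Amer. Math. Monthly {\bf 111} (2004).

\medskip\noindent
[{\bf G}] R. Garcia,
{\it Elliptic billiards and ellipses associated to the 3-periodic orbits},
Amer. Math. Monthly {\bf 126} (2019).

\medskip\noindent
[{\bf H1}] M. Helman, D. Laurain, R. Garcia, D. Reznik,
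{\it Invariant center power and elliptic loci of Poncelet triangles},
J. Dyn. Control Syst. {\bf 29} (2023).

\medskip\noindent
[{\bf H2}] M. Helman, D. Laurain, R. Garcia, D. Reznik,
{\it Poncelet triangles: a theory for locus ellipticity},
Beitr. Algebra Geom. {\bf 63} (2022).

\medskip\noindent
[{\bf K}] C. Kimberling,
{\it Triangle centers as functions},
Rocky Mountain J. Math. {\bf 23} (1993).

\medskip\noindent
[{\bf R}] O. Romaskevich,
{\it On the incenters of triangular orbits on elliptic billiards},
Enseign. Math. {\bf 60} (2014).

\medskip\noindent
[{\bf ST}] R. Schwartz, S. Tabachnikov,
{\it Centers of mass of Poncelet polygons, 200 years after},
Math. Intelligencer {\bf 38} (2016).

\end{document}
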